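\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\vlo{\underline v}
\def\vhi{\overline v}
\def\tE{\tilde{\mathbb E}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Computable Grains of Truth for Repeated Games:\\ Polynomial Time for Two Players, Impossible for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian players in a repeated game approach Nash equilibrium if their beliefs contain a \emph{grain of truth} about one another's optimal strategies. The known general ways of meeting this condition rest on a shared reflective oracle or a similar fixed point, and yield players that are at best limit-computable. We show that two players need no oracle. Every effectively enumerable class of strategies can be extended by computable Bayesian players, one for each rational payoff function, who are exactly optimal after every history and satisfy Kalai and Lehrer's absolute continuity condition against the whole extended class. When the class obeys a polynomial time bound, the players run in polynomial time. For generic payoffs we also give a computable solution in which each belief assigns positive probability to every strategy in the class. The first construction gives convergence to equilibrium for any number of Bayesian players. However, the full grain of truth property can be unattainable with three players: one fixed polynomial-time opponent defeats every pair of computable strategies. Finally, we solve the two-player problem for all computable strategies from a set that computes no reflective oracle.
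\end{abstract}

\section{Introduction}

Kalai and Lehrer \cite{KL93} proved that rational learning leads to Nash equilibrium, provided that no player rules out what the others actually do. The proviso is self-referential, since what the others do is a best response to their own beliefs. The grain of truth problem asks for a rich class of strategies in which it holds. Reflective oracles \cite{FTC15} gave the first general solution \cite{LTF16}, which Wyeth, Hutter, Leike and Taylor \cite{WHLT25} completed and extended.

That solution requires all players to consult the same uncomputable object. The authors of \cite{WHLT25} single out this assumption as hard to justify, and ask how central reflective oracles are among all solutions. Behind both points lies a basic question: can players who are ordinary programs be exactly Bayes-optimal and still learn one another? We answer it.

\paragraph{Solution overview.}
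In Section~\ref{sec:belief} we build one belief, independent of payoffs, that tests hypotheses about the players in turn and abandons each only after a delay. The delay makes it almost pointless to manipulate the test. In Section~\ref{sec:exact} we remove the remaining error. Each player records the small amounts by which she falls short of optimality as a \emph{debt}, which her belief repays after a rare event. Section~\ref{sec:strong} gives a second construction that achieves positive prior probabilities. Section~\ref{sec:impossible} shows that a third player can force a Bayesian's value function to be a martingale whose terminal value she cannot compute in time. Informally:
\begin{quote}
\emph{Two-player repeated games have computable, and even polynomial-time, grains of truth covering any suitably enumerable class of opponents. For three players this is false.}
\end{quote}

\paragraph{Contributions.}
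To our knowledge, Theorems~\ref{thm:poly} and~\ref{thm:strong} are the first solutions for such classes with computable and exactly optimal players. No player is told another's payoffs. Theorem~\ref{thm:three} shows that these results cannot extend to all three-player repeated games, or to general two-player games. Corollary~\ref{cor:high} shows that reflective oracles are dispensable for two players even when every computable strategy must be covered. The table compares the results.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
 & Game & Opponents covered & Property & Players\\
\midrule
\cite{WHLT25} & computable & all computable & strong & limit-computable\\
Thm.~\ref{thm:poly} & two players & polynomial class & ordinary & polynomial time\\
Thm.~\ref{thm:strong} & two players, generic & enumerable class & strong & computable\\
Thm.~\ref{thm:three} & three players & one fixed strategy & ordinary & not computable\\
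\bottomrule
\end{tabular}
\end{center}

\section{Mathematical Preliminaries}

\paragraph{Notation.}
Fix $n\ge2$ players with finite action sets $A_i$, $|A_i|\ge2$, and rational discount factors $\gamma_i\in[0,1)$. All actions are observed. Let $A=\prod_iA_i$ and let $H=A^*$ be the set of histories, with empty history $\epsilon$. When player $i$ is under discussion, $a$ is her action, $b$ is the joint action of the others, and $\gamma=\gamma_i$.

A strategy of player $j$ is a map $\nu:H\to\Delta A_j$, and $\nu_h$ is its continuation after $h$. Its \emph{weight} $\nu[h]$ is the product of the probabilities it gives to $j$'s actions in $h$. A profile $\pi$ induces the law $P_\pi(h)=\prod_j\pi_j[h]$. The mixture $\sum_kw_k\nu_k$ is the strategy with weights $\sum_kw_k\nu_k[h]$. We say that $\xi$ \emph{dominates} $\nu$ if $\xi[h]\ge c\,\nu[h]$ for some $c>0$ and all $h$. \emph{Computable} means computable to any requested precision (``estimable'' in \cite{WHLT25}).

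\paragraph{Values.}
A \emph{type} of player $i$ is a rational payoff function $u:A\to[0,1]$, and $\vhi=\max u$. A \emph{belief} is a profile $\xi=(\xi_j)_{j\ne i}$. For $W:H\to\mathbb R$ put
\[
(B_\xi W)(h,a)=\sum_b\xi(b|h)\big[(1-\gamma)u(a,b)+\gamma W(hab)\big].
\]
The optimal value $V_\xi$ is the unique bounded solution of the Bellman equation $W(h)=\max_a(B_\xi W)(h,a)$. Let $Q_\xi=B_\xi V_\xi$. A strategy is \emph{optimal} for $\xi$ if after every history it uses only maximizers of $Q_\xi(h,\cdot)$. If $\xi$ is computable then so are $V_\xi$ and $Q_\xi$, but an optimal strategy need not be \cite{NZ96}.

\paragraph{Absolute continuity.}
Let $h_t$ be the history after $t$ rounds. If $\sup_tP(h_t)/P'(h_t)<\infty$ holds $P$-almost surely, then $P\ll P'$. Conversely, if $P\ll P'$, then $P$-almost surely the total variation distance between $P(\cdot|h_t)$ and $P'(\cdot|h_t)$ tends to zero \cite{BD62}, and the squared Hellinger distances between their one-round predictions have a finite sum \cite[Sec.~VII.6]{Shi96}. We also use Ville's inequality: a nonnegative supermartingale starting at 1 ever reaches $K$ with probability at most $1/K$.

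\section{The Grain of Truth Problem}

\paragraph{Problem statement.}
We are given a class of opponents that the players must be able to learn. We must add the Bayesian players themselves to it.

\begin{definition}[enumerable and polynomial classes]
A class $\cC=(\cC_i)_{i\le n}$ is \emph{enumerable} if each $\cC_i$ is a uniformly computable sequence of strategies. It is \emph{polynomial} if the $k$th strategy can be evaluated at $h$ to precision $1/m$ in time polynomial in $k$, $|h|$ and $m$.
\end{definition}

The primitive recursive strategies form an enumerable class. For each fixed $d$, clocking Turing machines gives a polynomial class containing all rational-valued strategies that run in time $O(|h|^d)$.

\begin{definition}[grain of truth property]\label{def:got}
A \emph{learner} for type $u$ is a belief $\xi^u$ together with a strategy $\pi^u$ optimal for it. Given learners, let $\cP_i$ consist of $\cC_i$ and the strategies of player $i$'s learners. The class $\cP$ has the \emph{grain of truth property} if
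\begin{equation}\label{eq:ac}
P_\pi\ll P_{(\pi_i,\xi^u)}\quad\text{for every player $i$ and every learner $u$ of player $i$}
\end{equation}
holds for every profile $\pi\in\prod_j\cP_j$. It has the \emph{strong} grain of truth property if each $\xi_j^u$ dominates every member of $\cP_j$.
\end{definition}

These are Definitions 3 and 4 of \cite{WHLT25} in the setting of repeated games. In the strong case a belief is a mixture that gives positive weight to every member of the class, and its remaining weight to one further strategy. As in \cite[Def.~4]{WHLT25}, the hypothesis class may thus be larger than $\cP$.

\paragraph{History of the problem.}
Nachbar \cite{Nac97,Nac05} and Foster and Young \cite{FY01} proved strong impossibility results, to which we return in Section~\ref{sec:impossible}. The general positive results with exact optimality use infinite-dimensional fixed points: equilibria of incomplete-information games \cite{KL93}, reflective oracles \cite{FTC15,LTF16,WHLT25}, and reflective universal inductors \cite{MN25}. Norman \cite{Nor22} obtains learning in a class of games that includes coordination games.

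The closest work to Theorem~\ref{thm:poly} is the hypothesis testing of Foster and Young \cite{FY03} and its Bayesian development by Noguchi \cite{Nog15}. They reach approximate equilibrium with smoothed, approximately optimal responses. We borrow from them the idea of testing hypotheses in turn, which also recalls identification by enumeration \cite{Gol67}. Our debts are promised continuation values in the sense of \cite{APS90}. Section~\ref{sec:strong} uses the familiar devices of communicating payoffs through play \cite{HM10} and of dogmatic beliefs about deviations \cite{LH15}.

\paragraph{Main results.}
In these terms, we prove the following.

\begin{theorem}[polynomial-time grain of truth]\label{thm:poly}
For every enumerable class $\cC$ there are uniformly computable learners, one for every type of every player, with these properties.
\begin{enumerate}
\item Condition \eqref{eq:ac} holds for every profile that contains at most one learner or consists entirely of learners. In particular, for $n=2$ the class $\cP$ has the grain of truth property.
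\item There is one profile $\xi$, independent of payoffs, such that under each of these profiles every $\xi^u$ almost surely agrees with $\xi_{-i}$ in all but finitely many rounds.
\item If $\cC$ is polynomial, every $\xi^u$ and $\pi^u$ can be evaluated at $h$ to $m$ bits in time polynomial in $|h|$ and $m$. The degree does not depend on $u$.
\end{enumerate}
\end{theorem}

\begin{theorem}[computable strong grain of truth]\label{thm:strong}
Let $n=2$ and $\gamma_1,\gamma_2>0$. For every enumerable class $\cC$ there are uniformly computable learners, one for every generic type of each player, such that $\cP$ has the strong grain of truth property.
\end{theorem}

Genericity is defined in Section~\ref{sec:strong}. It is a decidable condition that holds on an open set of full measure.

\begin{theorem}[no computable solution for three players]\label{thm:three}
There are a three-player repeated game with rational payoffs and a polynomial-time strategy $\pi_3$ with the following property. For no computable $\pi_1,\pi_2$ are there beliefs $\xi^1,\xi^2$, computable or not, such that $\pi_i$ is optimal for $\xi^i$ and $P_\pi\ll P_{(\pi_i,\xi^i)}$ for $i=1,2$.
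\end{theorem}

Theorem 2 of \cite{KL93} says the following for positive discount factors. If each player is optimal for a belief satisfying \eqref{eq:ac}, then for every $\eps>0$, on almost every path, continuation play from some time on is $\eps$-like the play of an $\eps$-Nash equilibrium. Hence:

\begin{corollary}[convergence to equilibrium]
With positive discount factors, any number of the learners of Theorem~\ref{thm:poly} converge to equilibrium in this sense, whatever their payoffs. So do any two learners of Theorem~\ref{thm:strong}.
\end{corollary}

\section{A Belief That Is Independent of Payoffs}\label{sec:belief}

In this section and the next, $t=|h|$ and
\[
\kappa_t=\frac1{2n(t+2)^2},\qquad f_t=\frac{\kappa_t^n}{|A|},\qquad p_t=\frac{\kappa_t}4,\qquad \eps_t=(t+2)^{-N}.
\]
The integer $N$ is chosen in Section~\ref{sec:exact} and depends only on the action sets and discount factors. Fix nondecreasing positive integers $\ell_t=O(\log(t+2))$ with $\gamma_i^{\ell_t}\le\eps_t/3$ for all $i$.

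\paragraph{Smoothing.}
Let $\tilde\nu$ play uniformly with probability $\kappa_t$ at $h$ and otherwise follow $\nu$. Since $n\sum_t\kappa_t<1/2$, we have $P_\sigma\le2P_{\tilde\sigma}$ for every profile $\sigma$, starting from any history. Under $\tilde\sigma$ every joint action has probability at least $f_t$.

Rounding $\tilde\nu$ gives a rational-valued $\nu'$ with $\nu'(\cdot|h)\ge(1-\kappa_t)\nu(\cdot|h)$. A profile's law is at most twice that of its rounded version, so almost sure events and bounds on likelihood ratios transfer from the latter to the former. We may therefore assume that the members of $\cC$ are rational-valued.

\paragraph{Lineups and hypotheses.}
Call a type \emph{safe} if some action earns $\vhi$ against everything. The \emph{reply} of type $u$ to a profile $\sigma$ is a pure strategy that at $h$ picks an action within $\eps_t$ of optimal for $\tilde\sigma_{-i}$. It is found by looking $\ell_t$ rounds ahead. A safe type replies with an action that always earns $\vhi$. If $\gamma_i=0$ the reply is exactly optimal; this is decidable because all probabilities below are real algebraic.

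A \emph{lineup} $r$ puts in each seat $i$ either a member of $\cC_i$ or a type. We consider only lineups with at most one type or with $n$ types. The \emph{hypothesis} $\sigma^r$ is the following profile.
\begin{itemize}
\item If $r$ has at most one type, the members of $\cC$ play themselves and the type plays its reply to them.
\item If $r$ has $n$ types, then at every history of length $t$ they play an exact Nash equilibrium of the stage game in which each chosen action is replaced by a uniform one with probability $\kappa_t$. The equilibrium is selected by a fixed algorithm of real algebraic geometry.
\end{itemize}
The \emph{reaction} to $r$ of a type $u$ in seat $i$ is $\sigma_i^r$ if $r_i=u$, and otherwise its reply to $\sigma^r$. The reaction of a member of $\cC$ is that member itself. Let $\sigma^{r'|r}$ be the profile of reactions of lineup $r'$ to $r$, so that $\sigma^{r|r}=\sigma^r$.

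\begin{lemma}[reactions are nearly optimal]\label{lem:react}
At $h$, the reaction of a type to $r$ uses only actions within $\eps_t$ of optimal for $\tilde\sigma^r_{-i}$. If the type is safe or $\gamma_i=0$, these actions are exactly optimal for every belief that agrees with $\tilde\sigma^r_{-i}$ at $h$.
\end{lemma}
\begin{proof}
For replies this is the definition. If $r$ has $n$ types, then $\sigma_i^r$ uses stage best responses to $\tilde\sigma^r_{-i}$. That belief depends only on time, so stage best responses are optimal. For a safe type, a best response to a distribution with full support always earns $\vhi$.
\end{proof}

\paragraph{Trials.}
Let $r_1,r_2,\dots$ list every lineup infinitely often. We divide each path of play into alternating \emph{trials} and \emph{breaks}. During the $m$th trial and the break that follows it, we set $r=r_m$ and
\[
\xi(\cdot|h)=\tilde\sigma^r(\cdot|h).
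\]
For player $i$, let $b^\circ(h)$ be the first least likely joint action of the others under $\xi$. Its probability is at most $1/2$. The \emph{run} of $i$ at $h$ is the longest final segment of the current trial in which the others played $b^\circ$ in every round. Its probability $z$ is the product of the $\xi$-probabilities of these actions. The trial is \emph{rejected} at the first $h$ where one of the following holds.
\begin{itemize}
\item[(T1)] For some $k\le t$, the rounds of the trial played after time $k$ are at least $2^{k+4}$ times as likely under $\sigma^{r_k|r}$ as under $\xi$.
\item[(T2)] For some player, the current run began at time $s$ and has $z\le p_s/2$.
\end{itemize}
We evaluate these tests by fixed rational approximations. They always reject when a stated inequality holds, and may reject only when one holds up to a factor of two. A rejection at $h$ starts a break of $\ell_t$ rounds, at whose end the next trial begins. A history is \emph{inside} a trial if the trial has begun and has not yet been rejected.

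Hypotheses and reactions are defined without reference to $\xi$, so this definition is not circular.

\begin{lemma}[the last trial]\label{lem:last}
Let $r^*$ be a lineup. Suppose that from some time $t_0$ on, the profile $\pi$ plays $\sigma^{r^*|r}$ inside every trial of every lineup $r$. Then $P_\pi$-almost surely some trial is never rejected, and $\sup_tP_\pi(h_t)/P_\xi(h_t)<\infty$.
\end{lemma}
\begin{proof}
Consider a trial of $r=r^*$ that begins after $t_0$. Until its rejection the players follow $\sigma^r$. If they followed $\tilde\sigma^r$ instead, Ville's inequality would bound the probability of rejection by
\[
\sum_{k\ge1}2^{-k-3}+n\sum_{s\ge0}p_s\le\tfrac14 .
\]
For the second sum, apply the inequality to the martingale that equals $1/z$ while the others keep playing $b^\circ$ from time $s$ on, and $0$ afterwards. So the true conditional probability of rejection is at most $1/2$. Since $r^*$ is listed infinitely often, almost surely there is a last trial.

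Take $k\ge t_0$ with $r_k=r^*$. In the last trial, after time $k$, the players follow $\sigma^{r_k|r}$. By (T1) the likelihood ratio of those rounds stays below $2^{k+4}$. The earlier rounds contribute a finite factor because $\xi$ has full support.
\end{proof}

\section{Exactly Optimal Strategies in Polynomial Time}\label{sec:exact}

\paragraph{Construction idea.}
Reactions are only nearly optimal for $\xi$, and ties between real numbers cannot be decided. Instead of deciding them, we create them. If the intended action falls short, we raise its continuation value after the unlikely action $b^\circ$ by exactly the missing amount. This debt grows while the run lasts and vanishes when the run is broken. Test (T2) ends the trial before the debt gets large, and the player's belief repays it during the break.

\begin{lemma}[exact optimality]\label{lem:exact}
For a suitable $N$, every type $u$ has a learner, computable uniformly in $u$, such that $\xi^u$ has full support, $\xi^u=\xi_{-i}$ outside breaks, and from some fixed time on $\pi^u$ plays the reaction of $u$ inside every trial.
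\end{lemma}
\begin{proof}
If $u$ is safe or $\gamma=0$, take $\xi^u=\xi_{-i}$ and always play the reaction, using Lemma~\ref{lem:react}. Otherwise $c_u=(1-\gamma)\min_a(\vhi-\min_bu(a,b))$ is positive. We write $\xi$ for $\xi_{-i}$ and construct $\xi^u$, $\pi^u$ and a bounded solution $W$ of the Bellman equation, moving forward in time.

\emph{Optimistic values.} Let $\hat V(h)$ be the optimal value against $\xi$ over the next $\ell_t$ rounds, with terminal value $\vhi$. Then
\[
V_\xi(h)\le\hat V(h)\le V_\xi(h)+\gamma^{\ell_t},\qquad \hat V(h)\le\vhi-c_uf_t .
\]
A longer horizon can only lower an optimistic value, so the slack $G(h,a)=\hat V(h)-(B_\xi\hat V)(h,a)$ is nonnegative. If $h$ is inside a trial of $r$, then $\xi$ agrees with $\tilde\sigma^r$ for at least $\ell_t$ more rounds, because of the break. By Lemma~\ref{lem:react}, every action $a$ used by the reaction at $h$ therefore has
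\[
G(h,a)\le\eps_t+3\gamma^{\ell_t}\le2\eps_t .
\]

\emph{Trials.} Inside a trial, and at the history where it is rejected, write $W=\hat V+d$ with a debt $d\ge0$. We will ensure that $d\le\eps_t$ when a trial begins. Inside a trial, $\xi^u=\xi$ and $\pi^u$ plays the reaction. Put
\[
d(hab)=\frac{d(h)+G(h,a)}{\gamma\,\xi(b|h)}\quad\text{if the reaction uses $a$ and $b=b^\circ(h)$},
\]
and $d(hab)=0$ otherwise. Then $(B_\xi W)(h,a)$ equals $W(h)$ for the actions used, and is at most $\hat V(h)\le W(h)$ for the others.

\emph{Size of the debt.} Fix $\alpha$ with $\gamma_j\ge2^{-\alpha}$ for all positive $\gamma_j$. If the run at $h$ began at time $s$ and has probability $z$, we claim that
\begin{equation}\label{eq:debt}
d(h)\le2\eps_sz^{-\alpha-2}.
\end{equation}
This holds for an empty run. If the run continues with an action of probability $q\le1/2$, the new debt is at most $4\eps_sz^{-\alpha-2}q^{-\alpha-1}\le2\eps_s(zq)^{-\alpha-2}$, which proves the claim.

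By (T2), up to and including the moment of rejection, we have $z\ge p_sf_t/2$ and $t-s\le1+\log_2(2/p_s)$. Hence $1/z$ and $(t+2)/f_t$ are bounded by powers of $s+2$ that do not depend on $N$ or $u$. Choose $N$ so large that $d(h)$ and $\eps_t$ are always at most $f_t/(t+2)$. Choose $t_u$ with $2/(t_u+2)\le c_u$. For $t\ge t_u$ we obtain
\begin{equation}\label{eq:room}
W(h)\le\vhi-f_t/(t+2)\le\vhi-\gamma^{\ell_t}.
\end{equation}

\emph{Breaks.} Suppose a trial is rejected at $g$, and let $t=|g|$ and $\ell=\ell_t$. Fix $a^+,b^+$ with $u(a^+,b^+)=\vhi$. Consider the belief that, in each round of the break, each opponent $j$ independently plays $b_j^+$ with probability $\lambda$ and otherwise follows $\xi_j$. Let $U_\lambda$ be the optimal value against it over the rest of the break, with terminal values $\hat V$. By $G\ge0$ and \eqref{eq:room},
\[
U_0(g)\le\hat V(g)\le W(g)\le\vhi-\gamma^\ell\le U_1(g).
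\]
Also $U_\lambda(g)$ is $n\ell$-Lipschitz in $\lambda$. Let $\delta=\gamma^\ell\eps_{t+\ell}/(\ell+1)$. Bisect using approximate comparisons, moving the left endpoint only when $U_\lambda(g)<W(g)$ is certified. This finds a rational $\lambda<1$ with $0\le W(g)-U_\lambda(g)\le\delta$. Let $\xi^u$ be the corresponding belief during the break.

In the break write $W=U_\lambda+d$. At each $h$, let $\pi^u$ play an action $a$ whose slack $G'=U_\lambda(h)-(B_{\xi^u}U_\lambda)(h,a)$ is at most $\delta$. Put $d(hab)=(d(h)+G')/\gamma$ for all $b$, and give zero debt to the other children. Again the Bellman equation holds at $h$ with maximizer $a$. At the end of the break, $U_\lambda=\hat V$ and $d\le(\ell+1)\delta\gamma^{-\ell}=\eps_{t+\ell}$, as required.

\emph{The start.} Treat all play before the first history of length at least $t_u$ inside a trial as a single break, with $\lambda=0$ and no initial debt. It lasts at most $t_u+\ell_{t_u}$ rounds, so a small enough $\delta$ leaves debts of at most $\eps_{|h|}$ at its final histories $h$. These satisfy \eqref{eq:debt}.

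Thus $W$ is bounded and solves the Bellman equation for $\xi^u$, and $\pi^u$ uses only maximizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:exact}, each profile $\pi$ in part 1 satisfies the assumption of Lemma~\ref{lem:last}. So almost surely there are finitely many breaks, which proves part 2. Next,
\[
\prod_{j\ne i}\frac{\pi_j[h_t]}{\xi_j[h_t]}=\frac{P_\pi(h_t)}{P_\xi(h_t)}\cdot\frac{\xi_i[h_t]}{\pi_i[h_t]} .
\]
The first factor on the right is almost surely bounded by Lemma~\ref{lem:last}. So is the second, being a nonnegative $P_\pi$-supermartingale. Replacing $\xi_{-i}$ by $\xi^u$ changes finitely many positive factors. This proves \eqref{eq:ac}.

For part 3, list the lineups so that $r_k$ is produced in time polynomial in $k$ and involves indices polynomial in $k$. A history of length $t$ involves only lineups of index at most $t+1$. Since the action sets are fixed, finding and comparing the algebraic equilibria takes polynomial time \cite{BPR06}. Each reply, and each value $\hat V$ or $U_\lambda$, is a backward induction over $|A|^{O(\log t)}$ histories. The tests call only hypotheses and reactions, so $\xi$ is computable in polynomial time.

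The debts along $h$ take polynomially many arithmetic operations on these finite expressions, each amplifying errors by at most a polynomial factor. Polynomially many bits therefore suffice. The tolerances $\delta$ are inverse polynomial. Each discrete choice is made by a fixed approximation at the history concerned, so different evaluations are consistent. The initial break costs a constant depending on $u$.
\end{proof}

\section{A Strong Grain of Truth}\label{sec:strong}

Let $n=2$ and $\gamma_1,\gamma_2>0$, and let $j$ be the opponent of $i$. Breaks of growing length are no longer affordable, because each costs an unbounded factor in likelihood. Instead the players reveal their types and then follow an equilibrium under a test that a learner can never fail.

\paragraph{Generic payoffs.}
Write $u$ as a matrix whose rows are the player's own actions. Append a row and a column of ones, with a zero in the corner. Call $u$ \emph{generic} if every square submatrix of order at least two is nonsingular. Then the entries within any row or column of $u$ are distinct. A mixed action with $k$ actions in its support has at most $k$ pure best responses. So in a stage equilibrium of two generic types the supports $S_1,S_2$ have equal size, and $S_i$ is exactly the set of $i$'s best responses.

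Let $\vlo=\min_y\max_au(a,y)<\vhi$. Every value $V_\xi(h)$ lies in $[\vlo,\vhi]$.

\begin{lemma}[prescribing a value]\label{lem:prescribe}
From a generic $u$ and a rational $\tau>0$ one can compute $c>0$ with the following property. From a computable $\beta$ with full support and a computable $W\in[\vlo+\tau,\vhi-\tau]$, one can compute a belief $\xi$ with $\xi[\cdot]\ge c\,\beta[\cdot]$ and $V_\xi(\epsilon)=W$, together with a strategy optimal for $\xi$.
\end{lemma}
\begin{proof}
First, any $\nu$ with full support can be \emph{improved}: for some eventually constant action sequence $s$, every mixture $(1-\mu)\nu+\mu s$ with $\mu>0$ has a larger value than $\nu$. To see this, take a pure strategy optimal for $\nu$. Its payoff is continuous in the opponent's action sequence. If that payoff never exceeded $V_\nu(\epsilon)$, it would be constant, giving $V_\nu(\epsilon)\le\max_a\min_bu(a,b)$. But a maximin row is not constant, so repeating it earns strictly more. Hence some sequence pays more than $V_\nu(\epsilon)$, and we may take it eventually constant.

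We now proceed recursively. At each $h$ we hold a number $W(h)$ and two strategies $\nu^-,\nu^+$ with full support, whose values satisfy $V_{\nu^-}(\epsilon)<W(h)<V_{\nu^+}(\epsilon)$. At the root, let $W(\epsilon)=W$. Choose mixed actions $q^-,q^+$ with full support whose best response payoffs are within $\tau/2$ of $\vlo$ and $\vhi$, and choose $D$ with $\gamma^D<\tau/2$. Let $\nu^\pm$ play $q^\pm$ for $D$ rounds and then follow $\beta$. Both dominate $\beta$ with a constant $c_0$ independent of $\beta$.

At $h$, put $\mu=2^{-|h|-1}$. Search for a rational mixture $\nu=(1-\lambda)\nu^-+\lambda\nu^+$ with $V_\nu(\epsilon)<W(h)$, an action $a$, and eventually constant sequences $s_{a'b}$ such that each number
\[
W(ha'b)=V_\nu(a'b)+\frac1\gamma
\begin{cases}W(h)-Q_\nu(\epsilon,a)&a'=a,\\ W(h)-V_\nu(\epsilon)&a'\ne a\end{cases}
\]
is below the value of $(1-\mu)\nu_{a'b}+\mu s_{a'b}$. These are strict inequalities between computable reals. They can be met: let $\lambda^*$ be the least $\lambda$ at which the value equals $W(h)$, choose $a$ optimal and the $s_{a'b}$ improving at $\lambda^*$, and take $\lambda$ slightly below $\lambda^*$. So the search halts.

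Set $\xi(\cdot|h)=\nu(\cdot|\epsilon)$ and play $a$. Pass to each child the pair $\nu_{a'b}$ and $(1-\mu)\nu_{a'b}+\mu s_{a'b}$. The Bellman equation holds at $h$ with maximizer $a$, and $W$ is bounded. Finally $\xi[\cdot]\ge c_0\prod_{t\ge0}(1-2^{-t-1})\,\beta[\cdot]$.
\end{proof}

\paragraph{Closing a history.}
Let $\beta_j$ be a computable rational-valued strategy with full support that dominates $\cC_j$ and all constant strategies; mix and round to obtain it. To \emph{close} a history $z$ with target $W(z)$ means to continue from $z$ as in Lemma~\ref{lem:prescribe}. Whenever player $i$ closes a history, she \emph{blames} one player for it, and the blamed player's learners will all have weight zero there, except that when she blames herself this is claimed only for her own type.

The \emph{plan} of a type is its strategy with uniform play substituted after the histories where it blames itself. The plan has the same weights as the strategy. If $i$ blames $j$, she applies the lemma to the base $(\beta_j)_z$. If she blames herself, the base is a fixed-weight mixture of $(\beta_j)_z$ and the continuations at $z$ of all plans of $j$. The value at a closed history is its prescribed target, whatever the base. So plans can be computed without knowing the second kind of base, and there is no circularity.

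Below, $\tau,\kappa,r>0$ are small rational constants. They must satisfy finitely many effective conditions that involve the opponent only through a pair of supports. They can therefore be computed from $u$ and $\gamma$ alone.

\paragraph{Deterrence.}
Suppose $a$ is the unique stage best response to $\xi(\cdot|h)$, with a margin that depends only on the type. Close the history after every other action, with target $\vlo+\tau$ and with self-blame. Since every continuation value is at least $\vlo$, the action $a$ is optimal for small $\tau$.

A type with a strictly dominant action always plays it, with deterrence. Until it deviates, it believes a mixture of $\beta_j$ and all plans of $j$. Its own plan has the weights of a constant strategy.

Every other generic type has two actions $a^0\ne a^1$ that are the unique best responses to mixed actions $q^0,q^1$ with full support. Number these types of each player $2,3,\dots$. A player's \emph{switch time} is the first round in which his action differs from his first action. Type $k$ goes through three phases.

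\paragraph{Phase 1: announcing.}
She plays $a^0$ and believes $q^0$ in rounds $1,\dots,k-1$. She plays $a^1$ and believes $q^1$ in round $k$. Deterrence makes this optimal, and her switch time is $k$.

\paragraph{Phase 2: waiting.}
While the opponent keeps repeating his first action $b_1$, she plays the best response to $b_1$, with deterrence. Her belief gives each $b\ne b_1$ probability $\kappa(\beta_j[hab]+2^{-|h|})$. Along any path these probabilities sum to $O(\kappa)$, since the terms $\beta_j[hab]$ telescope.

Hence throughout the first two phases, including their last round, her belief has weight at least $c\,\beta_j[h]$. It has weight at least $c\,2^{-l}$ wherever the opponent's type $l$ has positive weight. Here $c>0$ depends only on her type.

\paragraph{Phase 3: equilibrium.}
This phase starts at the first history $h_0$ at which both players have switched, and depth is counted from $h_0$. Each player reads the other's switch time as his type. A fixed rule selects a stage equilibrium of the two types, with supports $S_i,S_j$. Let $y^*$ be $j$'s mixed action and $v\ge\vlo$ be $i$'s payoff.

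We build a common set of \emph{open} histories level by level, starting from $h_0$. A child of an open history is closed if a player has left his support or a player's \emph{alarm} sounds. Otherwise it is open. Player $i$ blames $j$ if he left his support or his alarm sounds, and otherwise blames herself. We describe $i$'s belief and $j$'s alarm; the symmetric half is built at the same time.

At an open $h$ the belief is
\[
\xi(b|h)=\kappa\hat L(h)\beta_j(b|h)\quad(b\notin S_j),\qquad
\xi(b|h)=(1-m(h))\,y(b|h)\quad(b\in S_j),
\]
where $m(h)$ is the total mass outside $S_j$ and $y(\cdot|h)\in\Delta S_j$ is to be determined. Define $L(h_0)=M(h_0)=1$ and, for open $h$ and $b\in S_j$,
\[
L(hab)=L(h)\frac{\beta_j(b|h)}{y(b|h)},\qquad
M(hab)=M(h)-L(h)+L(hab)+L(h)\beta_j(A_j\setminus S_j|h).
\]
Then $M\ge L$, the value $M(hab)$ does not depend on $a$, and $\sum_by(b|h)M(hab)=M(h)$. The numbers $\hat L\le\hat M$ will be rational estimates within a factor of two of $L$ and $M$. The alarm of $j$ sounds when $\hat M>8$. Thus an alarm implies $M>4$, while at an open $h$
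\begin{equation}\label{eq:mass}
M(h)\le16,\qquad m(h)\le8\kappa,\qquad \sum_{h_0\preceq g\preceq h}m(g)\le2\kappa M(h)\le32\kappa .
\end{equation}

\begin{lemma}[exact indifference]\label{lem:indiff}
One can compute $y$, the estimates, values $W$ at open histories, and admissible targets at closed ones, such that $y\ge y^*/2$ and at every open $h$ the Bellman equation holds with all of $S_i$ as maximizers.
\end{lemma}
\begin{proof}
After $a\notin S_i$ use the target $\vlo+\tau$. Such actions are strictly inferior once $\xi(\cdot|h)$ and $W(h)$ are close enough to $y^*$ and $v$. It remains to solve
\begin{equation}\label{eq:indiff}
(B_\xi W)(h,a)=W(h)\quad(a\in S_i),\qquad\sum_b\xi(b|h)=1 .
\end{equation}
Given the children's values and the masses outside $S_j$, this is a square linear system in $W(h)$ and $(\xi(b|h))_{b\in S_j}$. When those values equal $v$ and those masses vanish, it is nonsingular by genericity, with solution $(v,y^*)$.

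Let $\omega\in\mathbb R^{S_i}$ be the unique vector with $\sum_a\omega_a=1$ and $\sum_a\omega_au(a,b)=v$ for $b\in S_j$. Put $\rho=\gamma\sum_a|\omega_a|$. We solve the system forward or backward in time, according to the size of $\rho$.

\emph{Case $\rho\ge1$.} Then $\omega$ has a negative entry, so $|S_j|\ge2$ and $v<\vhi$. Also $v>\vlo$. Otherwise a mixed maximin action would be supported on $S_i$ and earn exactly $v$ on $S_j$, so it would equal $\omega$.

Write $W=v+d$ with $d(h_0)=0$. At an open $h$ put
\[
e(h)=\sum_{b\notin S_j}\xi(b|h)\Big(\sum_a\omega_au(a,b)-v\Big),\qquad
d(hab)=\operatorname{sgn}(\omega_a)\,\frac{d(h)-(1-\gamma)e(h)}\rho
\]
for all $a\in S_i$ and all $b$, and solve \eqref{eq:indiff}. Summing its equations with weights $\omega_a$ shows that the solution has value exactly $v+d(h)$. Since $\rho\ge1$ and $e=O(m)$, \eqref{eq:mass} gives $d=O(\kappa)$ and $y=y^*+O(\kappa)$. So the targets $v+d$ are admissible. Everything is rational and known level by level, and we take $\hat L=L$ and $\hat M=M$.

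\emph{Case $\rho<1$.} Give every closed child with $a\in S_i$ the admissible target nearest to $v$. At the base point, the derivative of $W(h)$ with respect to $W(hab)$ is $\gamma\omega_ay^*(b)$. These derivatives have absolute sum $\rho$. Fix $\rho'\in(\rho,1)$. Choose $r$ small, and then $\tau\le r$ and $\kappa$ small. Then for children's values in $[v-r,v+r]$ and $m\le8\kappa$, the solution $W(h)$ lies in the same interval and is $\rho'$-Lipschitz in those values for the maximum norm. Moreover $\log y(b|h)$ is $C$-Lipschitz, with $C$ independent of $r$.

Suppose the open histories and their masses have been fixed at depths below $t$. Give the value $v$ to all children at depth $t$ with $a\in S_i$, and solve \eqref{eq:indiff} backward. Call the result $W^{(t)},y^{(t)}$. Compute $\hat L,\hat M$ at depth $t$ using $y^{(t)}$ in place of $y$. This fixes the alarms and masses at depth $t$.

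Whatever is decided later, all later solutions differ from $W^{(t)}$ by at most $2r\rho'^{\,t-s}$ at depth $s$. So they converge computably to a solution $W,y$ of \eqref{eq:indiff}. Along any path to depth $t$,
\[
\sum|\log y^{(t)}-\log y|\le\frac{2Cr}{1-\rho'}\le\log2
\]
for small $r$. Hence the estimates are within a factor of two.
\end{proof}

\paragraph{Never failing the test.}
By the symmetric half, player $j$ may use any actions in $S_j$. Let $K_t=3-2^{-t}$. At an open $h$ of depth $t$, he approximates $M(h)$ until he certifies either $M(h)<K_{t+1}$ or $M(h)>K_t$. In the second case he plays $y$. In the first he plays $b\in S_j$ with probability proportional to
\[
y(b|h)\,\big(K_{t+1}-M(hab)\big)^+ .
\]
The normalizing sum is at least $K_{t+1}-M(h)>0$. By induction, wherever his weight is positive we have $M<K_t$, so only the first case occurs and his alarm never sounds. The product of his probabilities telescopes. Counted from $h_0$, his weight is at most $(K_t-M)/(K_0-1)\le3$ times the weight of $y$.

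\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The strategies are computable, and they are optimal by deterrence and Lemmas~\ref{lem:prescribe} and~\ref{lem:indiff}. Types with a dominant action have the weights of constant strategies, so it suffices to dominate $\beta_j$ and the plans of the numbered types. A type with a dominant action does so by construction. For a numbered type we have checked the first two phases.

In phase 3, only the announced type of $j$ can have positive weight. Count weights from $h_0$. While $j$ stays in $S_j$, \eqref{eq:mass} gives $\xi[h]\ge y[h]/2$. The announced type has weight at most $3y[h]$, and $\beta_j[h]=L(h)y[h]$. Here $L\le32/\min_{b\in S_j}y^*(b)$ at open histories and their children. If $j$ leaves $S_j$ at an open $h$, then
\[
\xi[hab]\ge\tfrac12y[h]\cdot\tfrac12\kappa L(h)\beta_j(b|h)=\tfrac\kappa4\,\beta_j[hab].
\]
So domination holds up to and including any closed history. The constant for $\beta_j$ does not depend on the announced type.

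A path is closed at most once, and Lemma~\ref{lem:prescribe} then loses one more constant factor relative to the base. The base always dominates the continuation of $\beta_j$. It also dominates the continuation of each plan, with a constant independent of the history, unless $j$ is blamed. In that case all his numbered types have weight zero.
\end{proof}

\section{Impossibility Results}\label{sec:impossible}

\paragraph{Known obstructions.}
Our theorems are consistent with the classical ones. Nachbar \cite{Nac97,Nac05} requires the class to be closed under purification and simple modifications, and we do not close $\cP$ under them. Foster and Young \cite{FY01} use a continuum of payoffs, while our types are countable. Nachbar and Zame \cite{NZ96} show that some computable beliefs have no computable best response, which is why we construct the beliefs.

Nor can computable learners cover all computable strategies. In myopic matching pennies, a computable pure opponent can approximate a computable player's probabilities and keep her chance of winning below $0.6$. Absolute continuity and optimality would force that chance to tend to one.

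\paragraph{A three-player game.}
Player 1 picks a stake $a\in\{1,3\}$, player 2 picks $b\in\{-1,1\}$, and player 3 picks $c\in\{-1,0,1\}$. Let $\gamma_1=1/2$, $\gamma_2=0$ and
\[
u_1=\begin{cases}ab&c=0,\\c&c\ne0,\end{cases}\qquad
u_2=\begin{cases}b&a=1,\\-3b&a=3.\end{cases}
\]
Player 3's payoff is irrelevant, and rescaling the payoffs to $[0,1]$ changes nothing. For any belief, player 1's value lies in $[-1,3]$. If player 2 gives $a=3$ probability $\hat x$, his expected payoff is $b(1-4\hat x)$.

\paragraph{The third player.}
The strategy $\pi_3$ plays $\pm1$ by fair coin flips until the first $-1$. It reads the number of flips as the index of a pair of programs for $\pi_1,\pi_2$. It then runs deterministic episodes $k=1,2,\dots$.

An episode beginning at $g$ starts with a \emph{wait} of at least six rounds, in which $c=0$. During the wait, at one computation step per round, $\pi_3$ uses the programs to estimate player 1's expected discounted payoff from those six rounds to within $1/8$. It sets $z=-1$ if the estimate is nonnegative, and $z=1$ otherwise. Let $\chi(h)$ be $-1$ raised to the number of times $a=3$ has been played since $g$. When the wait ends at $h$, player 3 plays $c=z\chi(h)$ for $k$ rounds, which completes the episode.

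This strategy runs in polynomial time. If the programs compute the actual $\pi_1,\pi_2$, every wait ends, and player 1's true continuation payoff $W(g)$ satisfies
\begin{equation}\label{eq:diag}
|W(g)-z|\ge3/4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose such strategies and beliefs exist. Let $P=P_\pi$, $\tilde P=P_{(\pi_1,\xi^1)}$ and $V=V_{\xi^1}$. Let $x(h)=\pi_1(3|h)$, and let $\hat x(h)$ be player 2's forecast of it. With positive probability player 3 draws the right index. Fix a small $\delta>0$. By the two consequences of absolute continuity, there is a history $g$ of positive probability, starting an episode $k$ with $2^{-k}\le\delta$ after the right index was drawn, such that:
\begin{itemize}
\item $P(\cdot|g)$ and $\tilde P(\cdot|g)$ are within $\delta$ in total variation;
\item the sum of $(x-\hat x)^2$ from $g$ on exceeds $\delta$ with $P(\cdot|g)$-probability at most $\delta$.
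\end{itemize}
The first property gives $V(g)=W(g)+O(\delta)$. We show that $V(g)=z+O(\sqrt\delta)$, contradicting \eqref{eq:diag}. All implied constants are absolute, and $\tE$ denotes expectation under $\tilde P(\cdot|g)$.

\emph{Stopping.} Stop at the first history $\tau$ that ends the wait, or has $P$-probability zero, or at which the running sum of $(x-\hat x)^2$ exceeds $\delta$. This stopping time is bounded. Sums below run over the histories from $g$ that precede $\tau$. At these, $s=|x-\hat x|\le\sqrt\delta\le1/20$ and $\sum s^2\le\delta$. Let $\eta(h)$ be player 1's probability that the others' next joint action has true probability zero. Then $\tE\sum\eta\le\delta$.

Put $D=\chi V$ and $e=(V-1)^+$. With $\tilde P$-probability $1-O(\delta)$, $\tau$ ends the wait and player 3 then pays as prescribed. Since $V(\tau)$ is the conditional expectation of player 1's realized payoff,
\begin{equation}\label{eq:end}
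\tE|D(\tau)-z|=O(\delta),\qquad\tE\,e(\tau)=O(\delta).
\end{equation}

\emph{One step.} At a history before $\tau$, let $y$ be player 1's expectation of $b$. Let $m_a\in[-1,3]$ be her expectation of the next value given $a$, and let $f=V-y$. Primes denote next-round values. We have $Q(a)=\frac12(ay+m_a)+O(\eta)$, so optimality gives
\[
m_a=2V-ay+O(\eta)\quad\text{for each action $a$ that she uses.}
\]
The drift of $D$ is therefore
\begin{equation}\label{eq:drift}
\Delta:=\tE[D'|h]-D=\chi\big((1-x)m_1-xm_3-V\big)=\chi(1-4x)f+O(\eta).
\end{equation}
From $V\ge Q(3)\ge\frac12(3y-1)-O(\eta)$ we also get
\begin{equation}\label{eq:f}
f\ge\tfrac13(V-1)-O(\eta).
\end{equation}
We distinguish three kinds of history.

\emph{Kind A: $\hat x=1/4$.} Here $|\Delta|\le4s|f|+O(\eta)$. Since $1-x\ge0.7$ and $m_1=V+f+O(\eta)$,
\begin{equation}\label{eq:var}
\tE[(D'-D)^2|h]\ge f^2/2-O(\eta).
\end{equation}
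If $e>0$, Jensen's inequality and \eqref{eq:f} give
\[
\tE[e'|h]\ge(\tfrac34-s)(e+f)^+-O(\eta)\ge e-O(s|f|+\eta).
\]
The resulting bound is trivial when $e=0$.

\emph{Kind B: $\hat x<1/4$.} Player 2 plays $b=1$, so $y=1-O(\eta)$. By \eqref{eq:f}, $f=e+O(\eta)$. Since $1-x\ge0.7$ and $m_1-1=2e+O(\eta)$, we get
\begin{equation}\label{eq:excess}
\tE[e'|h]\ge e+0.4|f|-O(\eta).
\end{equation}

\emph{Kind C: $\hat x>1/4$.} Player 2 plays $b=-1$, so $y=-1+O(\eta)$ and $f\ge-O(\eta)$. Now $x\ge0.2$ and $m_3=1+2f+O(\eta)$. As $m_3\le3$, we have $V\le O(\eta)$ and so $e=O(\eta)$. Thus \eqref{eq:excess} holds again.

\emph{Summing.} Let $F=\tE\sum_{\rm A}s|f|$ and $R=\tE\sum|\Delta|<\infty$. Summing the bounds on the increments of $e$, and using \eqref{eq:end}, gives $\tE\sum_{\rm B,C}|f|=O(F+\delta)$. By \eqref{eq:drift}, $R=O(F+\delta)$. Because $|D|\le3$,
\[
\tE\sum(D'-D)^2=\tE\big[D(\tau)^2-D(g)^2\big]-2\,\tE\sum D\Delta\le9+6R .
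\]
By \eqref{eq:var} and the Cauchy--Schwarz inequality, $F=O(\sqrt{\delta(1+R)})$. Hence $R=O(\sqrt\delta)$. Finally $V(g)=D(g)$ is within $R$ of $\tE D(\tau)=z+O(\delta)$.
\end{proof}

Absorbing $\pi_3$ into the rules gives a single known two-player game, computable in polynomial time but no longer repeated. In that game no beliefs about the opponent's strategy give computable players a grain of truth. So for general games, the limit-computable solution of \cite{WHLT25} cannot be replaced by a computable one.

\section{Solutions Without Reflective Oracles}

Covering all computable strategies requires some oracle, but it need not be reflective.

\begin{corollary}[reflective oracles are not necessary]\label{cor:high}
There is a computably enumerable set $X$ that computes no reflective oracle and has the following property. With $X$-computable learners, parts 1 and 2 of Theorem~\ref{thm:poly} and Theorem~\ref{thm:strong} hold for the class of all computable strategies. In particular these learners are limit-computable.
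\end{corollary}
\begin{proof}
Let $X$ be computably enumerable, Turing incomplete and high, meaning $X'\equiv_T\emptyset''$ \cite{Sac63}. A high set computes a list of all total computable functions \cite{Joc72}, and hence of all computable rational-valued strategies. Every computable strategy is dominated by one of these, by rounding. The constructions of both theorems relativize to $X$.

Suppose $X$ computed a reflective oracle. For a machine that halts with output 0 or 1, the oracle's answer at threshold $1/2$ equals that output with certainty. Approximating the answer probability and flipping the result would give an $X$-computable diagonally noncomputable function. By Arslanov's criterion \cite[Sec.~4.1]{Nie09}, a computably enumerable set that computes such a function is Turing complete, a contradiction.
\end{proof}

\section{Conclusion}

Two Bayesian players can be ordinary programs, optimize exactly, learn every opponent in a rich class, and learn each other. What they share is a finite program in place of an oracle. With a third player, computable strategies can fail for every choice of beliefs.

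\paragraph{Scope.}
Our beliefs are constructed for the purpose, whereas reflective oracles accommodate every reasonable prior. The solution of Theorem~\ref{thm:strong} is an explicit coordination protocol, and its beliefs depend on the player's own payoffs. Polynomial time refers to the work per round for fixed action sets and discount factors. We claim no rate of convergence, and we do not treat unknown games.

\paragraph{Future work.}
Can the strong property be achieved in polynomial time, for degenerate payoffs, or with one prior shared by all types? The proof of Theorem~\ref{thm:three} uses a myopic player and a discount factor matched exactly to the stakes. Whether generic games with three or more patient players have computable grains of truth remains open.

\end{document}
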